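\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ghom}{G^{\mathrm{hom}}}
\newcommand{\Gsim}{G^{\mathrm{sim}}}
\newcommand{\Gaff}{G^{\mathrm{aff}}}
\newcommand{\Gcon}{G^{\mathrm{con}}}
\newcommand{\Gtr}{G^{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
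\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\title{Intersection Graphs of Homothets or Similarities\\ Determine the Shape in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be convex bodies in $\R^d$ with $d\geq2$, or more generally fat compact sets, such as non-convex polytopes. We prove that all intersection graphs of homothets of $A$ can be realized by homothets of $B$ if and only if $A$ and $B$ are affine equivalent. The corresponding inclusion for similarities holds if and only if $B$ is similar to $A$ up to reflection, or $A$ is rotationally symmetric and $B$ is an affine image of it. This removes the assumptions of smoothness, convexity, and planarity from two theorems of Abrahamsen and Walczak. We also answer their questions on intersection graphs of affine copies and of congruent copies.
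\end{abstract}

\section{Introduction}

A disk graph records which pairs in a finite family of circular disks meet. Many results on coloring disk graphs or finding cliques in them have been carried over to copies of other shapes \cite{BGM,DJ}, which raises the question of whether a new shape gives new graphs. Particular classes of geometric intersection graphs have been compared in many papers, for example \cite{Brimkov,CJ,JK,KM}. We are concerned with the general form of the question: how much of a shape can be recovered from the graphs that its copies represent?

A \emph{body} is a non-empty compact subset of $\R^d$ that is the closure of its interior. We assume $d\geq2$ throughout. For a family $\cF$ of sets, $G(\cF)$ is the class of intersection graphs of finite subfamilies of $\cF$. For a body $A$, put
\[\hom A=\{rA+z\colon r>0,\ z\in\R^d\},\qquad \simi A=\{rR(A)+z\colon r>0,\ R\in SO(d),\ z\in\R^d\},\]
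and let $\aff A$ consist of the images of $A$ under invertible affine maps. Members of these three families are the \emph{homothets}, the \emph{similarities}, and the \emph{affine copies} of $A$, and the corresponding graph classes are $\Ghom(A)$, $\Gsim(A)$, and $\Gaff(A)$. We also write $\Gtr(A)$ for the class given by the translates $A+z$, and $\Gcon(A)$ for the class given by the \emph{congruent copies} $R(A)+z$ with $R\in SO(d)$.

Aamand, Abrahamsen, Knudsen, and Rasmussen \cite{AAKR} showed that $\Gtr(A)$ determines $A-A$ up to a linear map among planar convex bodies with what they call the URTC property, which include the strictly convex ones. Abrahamsen and Walczak \cite{AW} treated \emph{smooth convex bodies in the plane}. For two such bodies they proved that $\Ghom(A)\subseteq\Ghom(B)$ only if $A$ and $B$ are affine equivalent, and that $\Gsim(A)=\Gsim(B)$ only if $A$ and $B$ are similar up to reflection. Their proof needs large copies to look like half-planes, so it does not apply to any polygon. They asked what happens for non-smooth bodies, for affine copies, and for congruent copies. We know of no later progress on these questions.

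We replace smoothness and convexity by a much weaker condition. A body $K$ is \emph{$\kappa$-fat}, where $0<\kappa\leq1$, if for all $y\in K$ and $0<r\leq\diam K$, the part of $K$ within distance $r$ of $y$ contains a ball of radius $\kappa r$. It is \emph{fat} if this holds for some $\kappa$. Every convex body is fat, and so is every finite union of convex bodies: shrink a convex piece containing $y$ towards $y$ by the factor $r/\diam K$. Call a body \emph{round} if it is invariant under all rotations about some point. The round convex bodies are the balls.

\begin{theorem}\label{thm:hom}
Let $A$ and $B$ be fat bodies in $\R^d$. Then $\Ghom(A)\subseteq\Ghom(B)$ if and only if $A$ and $B$ are affine equivalent, in which case the two classes are equal.
\end{theorem}

\begin{theorem}\label{thm:sim}
Let $A$ and $B$ be fat bodies in $\R^d$. Then $\Gsim(A)\subseteq\Gsim(B)$ if and only if
\begin{itemize}
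\item[(a)] $B$ is similar to $A$ or to a mirror image of $A$, or
\item[(b)] $A$ is round and $B$ is affine equivalent to $A$.
\end{itemize}
The two classes are equal if and only if (a) holds.
\end{theorem}

It was observed in \cite{AW} that a circular disk and a non-circular ellipse give a proper inclusion. Theorem~\ref{thm:sim} shows that there is no other example among planar convex bodies, which is new in the smooth case as well.

Both theorems come from a single statement about families of shapes. A non-empty family of bodies is \emph{scalable} if it contains all homothets of its members. It is \emph{closed} if it contains every body that is a Hausdorff limit of its members, and \emph{uniformly fat} if all its members are $\kappa$-fat for the same $\kappa$.

\begin{theorem}\label{thm:general}
Let $\cA$ be a scalable family of bodies in $\R^d$, and let $\cB$ be a closed, uniformly fat, scalable family of bodies in $\R^e$, where $1\leq e\leq d$. Then $G(\cA)\subseteq G(\cB)$ if and only if $e=d$ and there is an invertible linear map $L$ such that $L(X)\in\cB$ for every $X\in\cA$.
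\end{theorem}

The assumption $e\leq d$ is needed because disk graphs are also intersection graphs of balls in $\R^3$. Uniform fatness cannot be dropped either, as it is well known that convex bodies in $\R^3$ represent all graphs.

Affine copies are not uniformly fat, and congruent copies are not scalable. We handle these two cases by separate arguments.

\begin{theorem}\label{thm:aff}
Let $A$ and $B$ be convex bodies in the plane. Then $\Gaff(A)\subseteq\Gaff(B)$ if and only if $A$ and $B$ are affine equivalent.
\end{theorem}

\begin{theorem}\label{thm:con}
Let $A$ and $B$ be convex bodies in $\R^d$. Then $\Gcon(A)=\Gcon(B)$ if and only if $B$ is similar to $A$ or to a mirror image of $A$. Furthermore, $\Gtr(A)=\Gtr(B)$ if and only if an invertible linear map takes $A-A$ to $B-B$.
\end{theorem}

The last statement extends the result of \cite{AAKR} on intersection graphs to all convex bodies and all dimensions.

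\subsection*{Outline of the Paper}

Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:main}, we cover a cube by a fine grid of small copies of a body and pass to a limit of realizations. The idea of reading off the shape of a large copy from the small copies that it meets is taken from \cite{AW}. The difference is that we do not force the grid to be realized regularly. Instead, a volume bound shows that the realizations converge to a non-constant Sobolev map, in the spirit of the length--area method for circle packings \cite{RS}. We then zoom in at a point where this map has a non-zero derivative, a familiar step in rigidity proofs (see \cite{BL}). Section~\ref{sec:hom} shows that the derivative is the map $L$ of Theorem~\ref{thm:general}. Section~\ref{sec:sim} determines the possible maps $L$ for similarities.

In Section~\ref{sec:aff}, we use thin affine copies to force the orientations of triples in a grid of points. This is related to the order-forcing technique of Kratochv\'il and Matou\v sek \cite{KM}. A theorem of Ne\v set\v ril and Valtr then supplies the affine map. In Section~\ref{sec:con}, we zoom out rather than in, and we average a realization over translations, as one does to linearize Lipschitz maps with invariant means \cite{BL}. Section~\ref{sec:open} lists what remains open.

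\section{Preliminaries}\label{sec:prelim}

We write $D_r(x)$ and $D_r(X)$ for the sets of points at distance at most $r$ from a point $x$ and from a compact set $X$, respectively, and $d_H$ for the Hausdorff distance. A \emph{realization} of a finite family $\cX$ in a family $\cB$ is a map $\mu\colon\cX\to\cB$ such that $\mu(X)$ meets $\mu(Y)$ exactly when $X$ meets $Y$. If $G(\cA)\subseteq G(\cB)$, then every finite subfamily of $\cA$ has a realization in $\cB$. As in \cite{AW}, sequences carry their indices as superscripts, and convergence \emph{on $N$} means convergence along the infinite index set $N$.

\begin{lemma}\label{lem:packing}
If $K_1,\dots,K_s$ are pairwise disjoint $\kappa$-fat bodies in $\R^e$ that all meet $D_r(0)$, then
$\sum_i\min\{\diam K_i,r\}^e\leq(2r/\kappa)^e$.
\end{lemma}

\begin{proof}
Each $K_i\cap D_{2r}(0)$ contains a ball of radius $\kappa\min\{\diam K_i,r\}$. Compare volumes.
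\end{proof}

A map $f$ defined on a measurable set $\Omega\subseteq\R^d$ has \emph{approximate derivative} $L$ at $x_0\in\Omega$ if $L$ is linear and, for every $\eta>0$, the set
\begin{equation}\label{eq:approx}
\Omega_\eta=\{x\in\Omega\colon\|f(x)-f(x_0)-L(x-x_0)\|\leq\eta\|x-x_0\|\}
\end{equation}
has Lebesgue density $1$ at $x_0$. Let $Q=(0,1)^d$. We use the following facts about the Sobolev space $W^{1,d}(Q)$; see \cite[Chapters 4 and 6]{EG}.
\begin{itemize}
\item[(S1)] A bounded sequence in $W^{1,d}(Q)$ has a subsequence that converges almost everywhere to a member of $W^{1,d}(Q)$.
\item[(S2)] If $g\in W^{1,d}(Q)$, then $\nabla g=0$ almost everywhere on $\{g=0\}$. If $\nabla g=0$ almost everywhere on $Q$, then $g$ is almost everywhere equal to a constant.
\item[(S3)] Every $g\in W^{1,d}(Q)$ has approximate derivative $\nabla g$ at almost every point.
\end{itemize}

\section{Main Construction}\label{sec:main}

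In this section, $\cA$ and $\cB$ are as in Theorem~\ref{thm:general}, the members of $\cB$ are $\kappa$-fat, and we assume that $G(\cA)\subseteq G(\cB)$.

\begin{construction}[the family $\cF^n$]\label{construction}
Choose a countable family $\cD=\{X_1,X_2,\dots\}\subseteq\cA$ that is dense in $\cA$ with respect to $d_H$ and is closed under the maps $x\mapsto rx+v$ with rational $r>0$ and $v\in\Q^d$. Fix $A\in\cD$ with $[-1,1]^d\subseteq A$, an integer $m>(4/\kappa)^e$, and pairwise disjoint bodies $P_1,\dots,P_m\in\cD$ contained in $Q$. The family $\cF^n$ consists of
\begin{itemize}
\item the bodies $P_1,\dots,P_m$ and $X_1,\dots,X_n$,
\item the \emph{cells} $C^n_z=z+\frac1nA$ for $z\in\Lambda^n=\{0,\frac1n,\dots,1\}^d$.
\end{itemize}
\end{construction}

The cells will define a limit map, and the bodies $P_i$ will keep it from being constant.

\begin{lemma}\label{lem:limit}
There are an infinite set $N$, realizations $\mu^n$ of $\cF^n$ in $\cB$ for $n\in N$, a measurable set $\Omega\subseteq Q$, and a measurable map $f\colon\Omega\to\R^e$ such that
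\begin{enumerate}
\item $\dist(f(x),\mu^n(X))\to0$ on $N$ whenever $X\in\cD$ and $x\in X\cap\Omega$,
\item $f$ has a non-zero approximate derivative at some point $x_0\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any realization $\mu^n$ of $\cF^n$ in $\cB$. Scale and translate it so that a body of least diameter among $\mu^n(P_1),\dots,\mu^n(P_m)$ has diameter $1$ and contains $0$. By Lemma~\ref{lem:packing}, at most $(4/\kappa)^e<m$ of these bodies meet $D_2(0)$. Hence there are $P,P'\in\{P_1,\dots,P_m\}$ and an infinite set $N$ such that
\begin{equation}\label{eq:normal}
\mu^n(P)\subseteq D_1(0)\quad\text{and}\quad\mu^n(P')\cap D_2(0)=\emptyset\qquad\text{for all }n\in N.
\end{equation}
We have no control far from the origin, so we cut off. For $y\in\R^e$, let
\[\psi(y)=\max\{0,2-\|y\|\},\qquad\Phi(y)=(\psi(y),\psi(y)y)\in\R\times\R^e.\]
The map $\Phi$ is bounded and Lipschitz, and it vanishes outside $D_2(0)$. Put $\omega^n_z=\diam\Phi(\mu^n(C^n_z))$. Below, $c$ stands for constants that do not depend on $n$.

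\begin{claim}\label{cl:energy}
$\sum_{z\in\Lambda^n}(\omega^n_z)^d\leq c$.
\end{claim}

\begin{proof}
Fix an integer $q>\diam A$, and split $\Lambda^n$ into at most $q^d$ classes according to $nz\bmod q$. The cells in one class are pairwise disjoint, and so are their images under $\mu^n$. We have $\omega^n_z\leq c\min\{\diam\mu^n(C^n_z),2\}$, and $\omega^n_z=0$ unless $\mu^n(C^n_z)$ meets $D_2(0)$. Applying Lemma~\ref{lem:packing} to each class gives $\sum_z(\omega^n_z)^e\leq c$. The claim follows because $e\leq d$.
\end{proof}

Pick points $p^n_z\in\mu^n(C^n_z)$. Let $g^n\colon Q\to\R\times\R^e$ interpolate the values $\Phi(p^n_z)$ multilinearly on each of the $n^d$ small cubes of the grid $\Lambda^n$. For $x$ in the interior of a small cube with vertex set $V$, define
\[\omega^n(x)=\sum_{z\in V}\omega^n_z,\qquad W^n(x)=\bigcup_{z\in V}\Phi(\mu^n(C^n_z)).\]
All cells $C^n_z$ with $z\in V$ contain $x$, so their images pairwise intersect, and $\diam W^n(x)\leq\omega^n(x)$. The value $g^n(x)$ is a convex combination of points of $W^n(x)$. Each partial derivative of $g^n$ at $x$ is $n$ times a convex combination of differences of such points. Therefore
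\begin{equation}\label{eq:osc}
\|\partial_ig^n(x)\|\leq n\,\omega^n(x),\qquad\|g^n(x)-w\|\leq\omega^n(x)\quad\text{for all }w\in W^n(x).
\end{equation}
By Claim~\ref{cl:energy}, $\int_Q(\omega^n)^d\leq cn^{-d}$. Thus $(g^n)$ is bounded in $W^{1,d}(Q)$, and $\omega^n\to0$ almost everywhere, as $\sum_n n^{-d}<\infty$. By (S1), after shrinking $N$, there are a map $g=(g_0,g_1)\colon Q\to\R\times\R^e$ of class $W^{1,d}$ and a set $E\subseteq Q$ of full measure, avoiding the boundaries of all small cubes, such that $g^n\to g$ and $\omega^n\to0$ on $N$ at every point of $E$.

\begin{claim}\label{cl:follow}
If $X\in\cD$ and $x\in X\cap E$, then there are points $y^n\in\mu^n(X)$, for large $n\in N$, with $\Phi(y^n)\to g(x)$.
\end{claim}

\begin{proof}
For large $n$, we have $X\in\cF^n$. Let $z$ be a vertex of the small cube containing $x$. As $C^n_z$ and $X$ share the point $x$, there is $y^n\in\mu^n(C^n_z)\cap\mu^n(X)$. Then $\Phi(y^n)\in W^n(x)$, and \eqref{eq:osc} applies.
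\end{proof}

Let $\Omega=\{x\in E\colon g_0(x)>0\}$ and $f=g_1/g_0$ on $\Omega$. For $x\in X\cap\Omega$, the points $y^n$ of Claim~\ref{cl:follow} converge to $f(x)$, which proves statement~1. Taking $X=A\supseteq Q$ also shows that $g_0=\psi\circ f$ on $\Omega$.

By \eqref{eq:normal} and Claim~\ref{cl:follow}, we have $g_0\geq1$ on $P\cap E$ and $g_0=0$ on $P'\cap E$. Both sets have positive measure, and $g_0\geq0$ on $E$. By (S2), $\nabla g_0\neq0$ on a subset of $\Omega$ of positive measure. By (S3), this subset contains a point $x_0$ at which $g$ has approximate derivative $\nabla g(x_0)$. Since $g_0(x_0)>0$, the quotient $f=g_1/g_0$ has an approximate derivative $L$ at $x_0$. If $L$ were zero, the approximate derivative of $g_0=\psi\circ f$ at $x_0$ would be zero too, because $\psi$ is Lipschitz. So $L\neq0$.
\end{proof}

Magnifying the realizations around $f(x_0)$ turns this into a statement about finite families.

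\begin{lemma}\label{lem:linear}
There is a non-zero linear map $L\colon\R^d\to\R^e$ with the following property. For every $\eps>0$, every finite family $\cX\subseteq\cD$ has a realization $\nu$ in $\cB$ such that $L(X)\subseteq D_\eps(\nu(X))$ for all $X\in\cX$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:limit}, and let $L$ be the approximate derivative of $f$ at $x_0$. Since bodies are closures of their interiors, we can choose finitely many pairs $(X,a)$, with $X\in\cX$ and $a$ interior to $X$, so that for each $X$ every point of $L(X)$ is within $\eps/2$ of one of the corresponding points $La$. Choose $\eta>0$ so that all these pairs satisfy
\[D_\eta(a)\subseteq X,\qquad\eta(\|a\|+2\eta)+2\eta\|L\|<\eps/2.\]
For a positive integer $k$, pick $v_k\in\Q^d$ with $\|v_k-x_0\|\leq\eta/k$, and let $h_k(x)=v_k+x/k$. The ball $h_k(D_\eta(a))$ has radius $\eta/k$ and lies within distance $(\|a\|+2\eta)/k$ of $x_0$. The set $\Omega_\eta$ of \eqref{eq:approx} has density $1$ at $x_0$, so we can fix $k$ such that for every pair $(X,a)$ this ball contains a point $x\in\Omega_\eta$. Then $\|k(x-x_0)-a\|\leq2\eta$, and hence
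\[\|k(f(x)-f(x_0))-La\|\leq\eta(\|a\|+2\eta)+2\eta\|L\|<\eps/2.\]
Moreover, $x\in h_k(X)\in\cD$, so $\dist(f(x),\mu^n(h_k(X)))\to0$ on $N$. For sufficiently large $n\in N$, the map
\[\nu(X)=k\bigl(\mu^n(h_k(X))-f(x_0)\bigr)\]
is therefore a realization of $\cX$ in $\cB$ with $\dist(La,\nu(X))<\eps/2$ for every pair $(X,a)$.
\end{proof}

\section{Classifying Intersection Graphs of Homothets}\label{sec:hom}

We first note that Theorem~\ref{thm:hom} is a special case of Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The families $\hom B$ and $\simi B$ are scalable and uniformly fat. They are also closed: if $r^nR^n(B)+z^n$ converges to a body, then $r^n$ has a positive limit, $z^n$ is bounded, and $(R^n,z^n)$ has a convergent subsequence. Thus $\Ghom(A)\subseteq\Ghom(B)$ implies $L(A)\in\hom B$ for an invertible linear map $L$. Conversely, an affine map taking $A$ to $B$ induces a bijection from $\hom A$ to $\hom B$ that preserves intersections.
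\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The condition is clearly sufficient. Suppose that $G(\cA)\subseteq G(\cB)$. Let $\cD$ and $A$ be as in Construction~\ref{construction}, and let $L$ be given by Lemma~\ref{lem:linear}.

\emph{The map $L$ is injective.} Suppose not. As $L\neq0$, the number $\delta=\diam L(A)$ is positive. Let $s>(2/\kappa)^e$. Choosing $v_1,\dots,v_s\in\Q^d$ close to widely spaced points of $\ker L$, we can make the bodies $A+v_i$ pairwise disjoint while $\|Lv_i\|\leq\delta/4$. Apply Lemma~\ref{lem:linear} to them with $\eps=\delta/4$. The bodies $\nu(A+v_i)$ are pairwise disjoint, have diameter at least $\delta/2$, and meet $D_{\delta/2}(0)$, because $0\in A$. This contradicts Lemma~\ref{lem:packing}. Hence $e=d$ and $L$ is invertible.

\emph{The map $L$ takes $\cA$ into $\cB$.} Since $\cD$ is dense and $\cB$ is closed, it suffices to approximate $X'=L(X)$ by members of $\cB$ for each $X\in\cD$. Let $\delta=\diam X'$, $r=2\delta/\kappa$, and $0<\eps<\delta/4$. The set
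\[T=\{y\colon\eps\leq\dist(y,X')\leq r+\delta\}\]
is compact and disjoint from $X'$. We can therefore cover $L^{-1}(T)$ by finitely many small homothets $Y_j\in\cD$ of $A$ that are disjoint from $X$. Apply Lemma~\ref{lem:linear} to $X$ and the $Y_j$, with $\kappa\eps$ in place of $\eps$, and put $K=\nu(X)$. Then $X'\subseteq D_\eps(K)$, so $\diam K\geq\delta-2\eps\geq\eps$. Every point of $T$ is within $\kappa\eps$ of some $\nu(Y_j)$, and $\nu(Y_j)$ is disjoint from $K$. Consequently,
\begin{equation}\label{eq:noball}
K\text{ contains no ball of radius }\kappa\eps\text{ centered in }T.
\end{equation}

Fix $y_0\in K\cap D_\eps(X')$. If $\diam K\geq r$, then $K\cap D_r(y_0)$ contains a ball of radius $2\delta$. The concentric ball of radius $\delta$ has diameter $2\delta>\diam D_\eps(X')$, so it contains a point outside $D_\eps(X')$. That point belongs to $T$ and violates \eqref{eq:noball}. Hence $\diam K<r$ and $K\subseteq D_{r+\delta}(X')$.

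If some $y\in K$ had $\dist(y,X')\geq2\eps$, then a ball of radius $\kappa\eps$ in $K\cap D_\eps(y)$ would have its center in $T$, again violating \eqref{eq:noball}. We conclude that $d_H(K,X')\leq2\eps$.
\end{proof}

\section{Classifying Intersection Graphs of Similarities}\label{sec:sim}

In view of Theorem~\ref{thm:general}, we need to know which linear maps can send all rotations of a body to mutually similar bodies.

\begin{lemma}\label{lem:round}
Let $A$ be a body and $L$ an invertible linear map such that $LR(A)\in\simi L(A)$ for all $R\in SO(d)$. Then $L$ is a multiple of an orthogonal map, or $A$ is round.
\end{lemma}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
If $\Gsim(A)\subseteq\Gsim(B)$, then Theorem~\ref{thm:general} gives $L$ with $LR(A)\in\simi B=\simi L(A)$ for all $R\in SO(d)$. The two outcomes of Lemma~\ref{lem:round} yield (a) and (b). Conversely, (a) clearly makes the classes equal, and under (b) we have $\Gsim(A)=\Ghom(A)=\Ghom(B)\subseteq\Gsim(B)$.

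Finally, suppose that the classes are equal but (a) fails. Then (b) holds in both directions, so $A$ and $B$ are round and affine equivalent. An affine map from $A$ to $B$ takes the convex hull of $A$, a ball, to that of $B$, also a ball. It therefore scales all distances equally, which gives (a), a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Place the centroid of $A$ at $0$. Composing $L$ on the left with an orthogonal map preserves the hypothesis, so by polar decomposition we may assume that $L$ is symmetric and positive definite. Suppose that $L$ is not scalar. Comparing volumes and centroids, we find for each $R\in SO(d)$ some $S_R\in SO(d)$ with $LR(A)=S_RL(A)$. The positive definite matrix $M=\int_Axx^T\,dx$ then satisfies
\begin{equation}\label{eq:moment}
LRMR^TL=S_RLMLS_R^T.
\end{equation}
In particular, the trace of $L^2RMR^T$ does not depend on $R$.

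It follows that $M$ is scalar. Otherwise, take orthonormal eigenbases $(e_i)$ of $L^2$ and $(e_i')$ of $M$, ordered so that the first two eigenvalues satisfy $\lambda_1\neq\lambda_2$ and $\lambda_1'\neq\lambda_2'$, respectively. Consider a rotation that sends each $e_i'$ to $\pm e_i$, and another that does the same with $e_1$ and $e_2$ interchanged. The two traces differ by $(\lambda_1-\lambda_2)(\lambda_1'-\lambda_2')\neq0$.

Now \eqref{eq:moment} says that $S_R$ commutes with $L^2$, and hence with $L$. Thus $R(A)=S_R(A)$, so $R^{-1}S_R$ belongs to the compact Lie group $\Gamma$ of rotations that preserve $A$. Let $V$ be an eigenspace of $L$, of dimension $k$, where $0<k<d$. Since $S_R(V)=V$, the element $R^{-1}S_R$ maps $V$ to $R^{-1}(V)$. Hence $\Gamma$ acts transitively on the Grassmannian of $k$-dimensional subspaces.

Let $x$ and $y$ be orthogonal unit vectors. Choose a $k$-dimensional subspace $W$ with $x\in W$ and $y\in W^\perp$. By transitivity, the map $\gamma\mapsto\gamma(W)$ from $\Gamma$ to the Grassmannian is a submersion. Its differential at the identity sends an element $\xi$ of the Lie algebra to the map $W\to W^\perp$ obtained by applying $\xi$ and projecting. Every linear map $W\to W^\perp$ arises in this way, so $\langle\xi x,y\rangle\neq0$ for some $\xi$. As $y$ was arbitrary, the vectors $\xi x$ fill the tangent space of the unit sphere at $x$. The orbit of $x$ is thus open in the sphere. Being also compact, it is the whole sphere. Therefore $A$ is round.
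\end{proof}

\section{Classifying Intersection Graphs of Affine Copies}\label{sec:aff}

In this section, all sets lie in the plane, and we identify a point with the corresponding singleton. Let $Z_n=\{-n,\dots,n\}^2$. We use the following theorem of Ne\v set\v ril and Valtr \cite{NV}, in the form stated by B\'ar\'any, P\'or, and Valtr \cite{BPV}.

\begin{theorem}\label{thm:grid}
For all $n$ and $\eps>0$, there is $M$ with the following property. If $\varphi\colon Z_M\to\R^2$ preserves the orientation of every non-collinear triple, then there are an affine map $\alpha$ and $z_0\in\Z^2$ such that $z_0+Z_n\subseteq Z_M$ and $\|\alpha(\varphi(z))-z\|<\eps$ for all $z\in z_0+Z_n$.
\end{theorem}

The next three lemmas produce such a map $\varphi$. The first rests on van Kampen's theorem \cite{vK}: in a polygonal drawing of $K_5$ in general position, the total number of crossings between edges with no common endpoint is odd.

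\begin{lemma}\label{lem:triangle}
Let $T$ be a filled triangle with sides $s_1,s_2,s_3$, let $p$ be an interior point of $T$, and let $q\notin T$. There is a finite family $\cX(T,p,q)$ of points and segments, including $p,q,s_1,s_2,s_3$, with the following property. If $\mu$ is a realization of it by convex bodies and $c_i\in\mu(s_j)\cap\mu(s_k)$ for $\{i,j,k\}=\{1,2,3\}$, then the triangle $c_1c_2c_3$ contains one of $\mu(p),\mu(q)$ in its interior and is disjoint from the other.
\end{lemma}

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $a_i$ be the vertex of $T$ opposite to $s_i$. Extend the sides of $T$ to a crossing-free polygonal drawing of $K_5$ minus the edge $pq$, on the vertices $p,q,a_1,a_2,a_3$. For each $i$, also choose a polygonal path $\pi_i$ from $p$ to $q$ that avoids $s_j\cup s_k$. Let $\cX(T,p,q)$ consist of the five vertices and all segments of the drawing and of the paths $\pi_i$.

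Given $\mu$, pick a point $v'\in\mu(v)$ for each of the five vertices $v$, and points $b_{ij}\in\mu(a_i)\cap\mu(s_j)$ for $i\neq j$. Redraw each edge $vw$ as a polygonal path from $v'$ to $w'$ inside the union of the images of its endpoints and its segments. For the side $s_i$, use the path $a_j'b_{ji}b_{ki}a_k'$. Edges with no common endpoint remain disjoint. Let $\gamma$ be the closed curve formed by the three redrawn sides. Add any path from $p'$ to $q'$, perturb to general position, and apply van Kampen's theorem. The added path crosses $\gamma$ an odd number of times, so the winding numbers of $\gamma$ about $p'$ and $q'$ have different parities.

For each $i$, replace the part $b_{ij}a_i'b_{ik}$ of $\gamma$ by $b_{ij}c_ib_{ik}$. This changes $\gamma$ by a closed curve in $\mu(a_i)\cup\mu(s_j)\cup\mu(s_k)$. The images of $p$, $q$, and the segments of $\pi_i$ connect $p'$ to $q'$ outside this set, so both winding numbers change by the same amount. The new curve consists of three arcs $c_jb_{ji}b_{ki}c_k$. Each lies in the convex set $\mu(s_i)$, which avoids $p'$ and $q'$, so straightening it changes neither winding number. Thus exactly one of $p',q'$ lies inside the triangle $c_1c_2c_3$. The connected sets $\mu(p)$ and $\mu(q)$ avoid the boundary of that triangle, and the lemma follows.
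\end{proof}

To control which of the two sets lies inside, we use two copies of the configuration.

\begin{lemma}\label{lem:hulls}
For every finite set $P$, there are a vector $t$ and a finite family $\cX$ of points and segments, including the points of $P$ and $P+t$, with the following property. For every realization $\mu$ of $\cX$ by convex bodies, there is $P^*\in\{P,P+t\}$ such that whenever $P_1,P_2\subseteq P^*$ have disjoint convex hulls, so do $\bigcup_{p\in P_1}\mu(p)$ and $\bigcup_{p\in P_2}\mu(p)$.
\end{lemma}

\begin{proof}
For each pair of non-empty sets $P_1,P_2\subseteq P$ with disjoint convex hulls, choose disjoint filled triangles that contain $P_1$ and $P_2$, respectively, and have no point of $P$ on their boundaries. Let $\cT$ be the family of these triangles. Choose $t$ so that $P\cup\bigcup\cT$ is disjoint from its translate by $t$, and choose a point $o$ outside both sets. Call $o$ and the points of $P$ and $P+t$ \emph{marked}. Let $\cX$ consist of the marked points and the members of $\cX(T,p,q)$ for all $T\in\cT\cup(\cT+t)$ and all marked $p\in T$ and $q\notin T$.

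Given $\mu$, fix for each $T$ a triangle $T^\mu=c_1c_2c_3$ as in Lemma~\ref{lem:triangle}. By that lemma, one of two cases occurs. Either $T^\mu$ contains the images of all marked points in $T$ and avoids the images of all other marked points, in which case we call $T$ \emph{regular}, or the opposite holds, and we call $T$ \emph{inverted}.

Suppose that $T_1$ and $T_2$ are disjoint and of the same type. The boundaries of $T_1^\mu$ and $T_2^\mu$ are disjoint, as they lie in the images of the sides. The images of a marked point in $T_1$ and of one in $T_2$ show that neither of $T_1^\mu,T_2^\mu$ contains the other. Hence $T_1^\mu\cap T_2^\mu=\emptyset$. In particular, $T_1$ and $T_2$ are not both inverted, since $\mu(o)$ would then lie in this intersection. So all triangles of $\cT$ or all triangles of $\cT+t$ are regular. We take $P^*=P$ or $P^*=P+t$ accordingly, and the triangles $T^\mu$ separate the required convex hulls.
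\end{proof}

\begin{lemma}\label{lem:orient}
Let $P$ be a finite set with three points $u_1,u_2,u_3$, none of which is collinear with two other points of $P$. Suppose that $\varphi\colon P\to\R^2$ maps sets with disjoint convex hulls to sets with disjoint convex hulls. Then $\varphi$ preserves the orientations of all non-collinear triples or reverses them all.
\end{lemma}

\begin{proof}
A triple is non-collinear exactly when none of its points lies in the convex hull of the other two, so $\varphi$ keeps such triples non-collinear. Four points with no three collinear have a unique partition into two parts whose convex hulls meet. It is given by the signs in their affine dependence, whose coefficients are, with alternating signs, the signed areas of the four triples. By the hypothesis, the partition of the images is the image of the partition. Hence $\varphi$ preserves all four orientations or reverses all four. Finally, any non-collinear triple can be turned into $\{u_1,u_2,u_3\}$ by exchanging one point at a time for some $u_i$, and each exchange takes place within a quadruple of this kind.
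\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Affine equivalent bodies have the same affine copies, so only necessity needs proof. Suppose that $\Gaff(A)\subseteq\Gaff(B)$, and assume that $D_{2\rho}(0)\subseteq A$ for some $\rho>0$. Every point or segment is contained in an affine copy of $A$ lying in an arbitrarily small neighborhood of it. For a segment, map a diameter of $A$ onto it and compress in the perpendicular direction. It follows that every finite family of points, segments, and homothets of $A$ has a realization in $\aff A$, and hence in $\aff B$.

Let $\lambda\geq1$. Choose $n$ with $\lambda D_1(A)\subseteq[-n+1,n-1]^2$, and let $M$ be given by Theorem~\ref{thm:grid} for $n$ and $\eps=\frac12$. Let $P$ consist of $Z_M$ and three generic points. Take the family $\cX$ of Lemma~\ref{lem:hulls}, add the bodies $p+\lambda A$ for all $p\in P\cup(P+t)$, and let $\mu$ be a realization of the result in $\aff B$. By symmetry, we may assume that $P^*=P$.

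Pick $\varphi(p)\in\mu(p)$ for $p\in P$. By Lemma~\ref{lem:orient}, after reflecting $\mu$ and $\varphi$ if necessary, $\varphi$ preserves orientations. Let $\alpha$ and $z_0$ be given by Theorem~\ref{thm:grid}. The map $\alpha$ is invertible, because its image meets all four open quadrants around $z_0$.

Let $z\in z_0+Z_{n-1}$ and $y\in\mu(z)$. Lemma~\ref{lem:orient} still applies if we change $\varphi(z)$ to $y$. Hence $y$ lies in the triangle spanned by the images under $\varphi$ of $z+(1,0)$, $z+(0,1)$, and $z-(1,1)$. This shows that $\alpha(\mu(z))\subseteq D_2(z)$. Since $\mu(z_0+\lambda A)$ meets $\mu(z)$ exactly when $z\in z_0+\lambda A$, the body
\[K_\lambda=\lambda^{-1}\bigl(\alpha(\mu(z_0+\lambda A))-z_0\bigr)\in\aff B\]
has the following properties:
\begin{itemize}
\item[(i)] every point of $\lambda^{-1}\Z^2$ in $A$ is within $2/\lambda$ of $K_\lambda$;
\item[(ii)] every point of $\lambda^{-1}\Z^2$ in $D_1(A)\setminus A$ is within $2/\lambda$ of a point outside $K_\lambda$.
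\end{itemize}

We claim that $d_H(K_\lambda,A)\to0$ as $\lambda\to\infty$. Fix $0<\eta<\min\{\rho,\frac12\}$. For large $\lambda$, property (i) gives $A\subseteq D_\eta(K_\lambda)$, and thus $D_\rho(0)\subseteq K_\lambda$ by convexity. If $K_\lambda\not\subseteq D_\eta(A)$, then $K_\lambda$ contains a point $y$ at distance exactly $\eta$ from $A$, and so it contains the ball $D_{\theta\rho}((1-\theta)y)$ for every $\theta\in(0,1)$. For a small $\theta$ independent of $\lambda$, this ball lies in $D_1(A)\setminus A$, which contradicts (ii) when $\lambda$ is large. This proves the claim.

As $B$ has interior points, the affine maps taking $B$ to $K_\lambda$ stay bounded. A limit point of them takes $B$ onto $A$, and it is invertible because $A$ has interior points.
\end{proof}

\section{Classifying Intersection Graphs of Congruent Copies}\label{sec:con}

In this section, $A$ and $B$ are convex bodies in $\R^d$. The families $\cA$ and $\cB$ consist either of all their translates or of all their congruent copies, respectively. Let $h_K(u)=\max_{x\in K}\langle x,u\rangle$ be the support function of $K$ on the unit sphere $S^{d-1}$. Let $\cC$ be the closed convex hull of $\{h_K\colon K\in\cB\}$ in the space $C(S^{d-1})$ of continuous functions.

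We use the existence of packing densities (see \cite{Bor}). There is a number $0<\delta(\cA)<\infty$ such that for every convex body $U$, the largest number of members of $\cA$ with disjoint interiors that fit in $tU$ is $(\delta(\cA)\vol U+o(1))t^d$ as $t\to\infty$. The same asymptotics hold for pairwise disjoint members: dilate a packing slightly, and shrink each body back towards one of its interior points.

\begin{lemma}\label{lem:average}
If $G(\cA)\subseteq G(\cB)$, then there are a linear map $L$ with $|\det L|\geq\delta(\cA)/\delta(\cB)$ and functions $\bar h_X\in\cC$ for $X\in\cA$ such that, for all $X,Y\in\cA$ and $u\in S^{d-1}$,
\begin{equation}\label{eq:support}
h_{L(X)}(u)+h_{L(Y)}(-u)\leq\bar h_X(u)+\bar h_Y(-u).
\end{equation}
\end{lemma}

Again we derive the theorem before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Sufficiency is clear for congruent copies. For translates, it follows from the fact that $A+x$ meets $A+y$ exactly when $x-y\in A-A$. Now suppose that $G(\cA)=G(\cB)$. In the case of congruent copies, first scale the bodies so that $\diam A=\diam B=1$. Applying Lemma~\ref{lem:average} in both directions gives maps $L$ and $L'$ with $|\det L|\,|\det L'|\geq1$.

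\emph{Translates.} Every $h\in\cC$ satisfies $h(u)+h(-u)=h_{B-B}(u)$. So \eqref{eq:support} with $X=Y=A$ gives $L(A-A)\subseteq B-B$, and likewise $L'(B-B)\subseteq A-A$. Comparing volumes, we see that both inclusions are equalities.

\emph{Congruent copies.} Every $h\in\cC$ satisfies $h(u)+h(-u)\leq1$, so \eqref{eq:support} gives $\diam L(X)\leq1$ for all $X\in\cA$. Members of $\cA$ contain unit segments of all directions, and hence $\|L\|\leq1$. Likewise $\|L'\|\leq1$. The inequality for the determinants now forces $L$ and $L'$ to be orthogonal.

Integrating \eqref{eq:support} over the sphere yields $\int h_A\leq\int h_B$. The reverse inequality holds by symmetry, so \eqref{eq:support} is an identity. It follows that $\chi=\bar h_X-h_{L(X)}$ is an odd function that does not depend on $X$.

Let $\pi$ be the orthogonal projection of $L^2(S^{d-1})$ onto the orthogonal complement of the linear functions. The norm $\|\pi h_K\|$ is invariant under isometries of $K$. Hence the compact set $H=\{\pi h_K\colon K\in\cB\}$ lies on the sphere of radius $\|\pi h_B\|$, and $\pi(\cC)$ lies in the closed convex hull of $H$. For every $R\in SO(d)$, we get
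\[\|\pi h_B\|^2\geq\|\pi\bar h_{R(A)}\|^2=\|\pi h_A\|^2+\|\pi\chi\|^2+2\langle h_{LR(A)},\pi\chi\rangle.\]
The average of $h_{LR(A)}$ over $R$ is a constant function, so it is orthogonal to the odd function $\pi\chi$. Therefore $\|\pi h_B\|^2\geq\|\pi h_A\|^2+\|\pi\chi\|^2$. By symmetry $\|\pi h_A\|\geq\|\pi h_B\|$, so $\pi\chi=0$ and $\|\pi h_A\|=\|\pi h_B\|$.

Thus $w=\pi h_{L(A)}=\pi\bar h_A$ lies in the closed convex hull of $H$ and has the same norm as the members of $H$. Some $h\in H$ satisfies $\langle h,w\rangle\geq\|w\|^2$, and this forces $h=w$. So the support function of $L(A)$ differs from that of some member of $\cB$ by a linear function. In other words, $L(A)\in\cB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Assume that $0\in A$. There is a constant $c$ such that any members $X\ni x$ and $Y\ni y$ of $\cA$ are joined by a path of length at most $c(\|x-y\|+1)$ in the intersection graph of $\cA$.

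\begin{claim}
There is a map $\mu\colon\cA\to\cB$ that takes intersecting bodies to intersecting bodies, and disjoint bodies to bodies with disjoint interiors.
\end{claim}

\begin{proof}
Let $k(X)$ be the distance from $A$ to $X$ in the intersection graph of $\cA$. Require $\mu(X)$ to lie in the compact space of members of $\cB$ contained in $D_{(k(X)+1)\diam B}(0)$. The condition on each pair of bodies is closed. Any finitely many conditions can be met: add shortest paths from $A$ to the bodies involved, and realize the resulting finite family so that the image of $A$ contains $0$. Tychonoff's theorem completes the proof.
\end{proof}

Pick $F(z)\in\mu(A+z)$ for $z\in\Z^d$, and extend $F$ to $\R^d$ multilinearly on each unit cube. By the bound on path lengths, $F$ is Lipschitz, and for a suitable constant $c'$,
\begin{equation}\label{eq:near}
\mu(X)\subseteq D_{c'}(F(x))\qquad\text{whenever }x\in X\in\cA.
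\end{equation}
Along some sequence $t\to\infty$, the maps $x\mapsto F(tx)/t$ converge locally uniformly to a Lipschitz map. By Rademacher's theorem, the limit has a derivative $L$ at some point. Taking small cubes at that point and dilating them by sufficiently large $t$, we obtain axis-parallel cubes $Q_k$ of side lengths $\ell_k\to\infty$ with
\begin{equation}\label{eq:flat}
\sup_{x,y\in Q_k}\|F(y)-F(x)-L(y-x)\|=o(\ell_k).
\end{equation}

The cube $Q_k$ contains $(\delta(\cA)+o(1))\ell_k^d$ pairwise disjoint members of $\cA$. Their images have disjoint interiors. For fixed $\eps>0$ and large $k$, by \eqref{eq:near} and \eqref{eq:flat}, these images lie in a translate of $\ell_kD_\eps(L([0,1]^d))$. Letting $k\to\infty$ and then $\eps\to0$ gives $\delta(\cA)\leq\delta(\cB)|\det L|$.

Let $\Lambda_k=Q_k\cap\frac1{k!}\Z^d$, and fix a non-principal ultrafilter on the indices $k$. For a map $\phi$ from $\Q^d$ to a Banach space with relatively compact range, let $\E_z\phi(z)$ be the limit along this ultrafilter of the averages of $\phi$ over $\Lambda_k$.

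\begin{claim}\label{cl:mean}
For every $v\in\Q^d$, we have $\E_z\phi(z+v)=\E_z\phi(z)$ and $\E_z(F(z+v)-F(z))=Lv$.
\end{claim}

\begin{proof}
Let $v\neq0$. For large $k$, the set $\Lambda_k$ splits into $O(|\Lambda_k|/\ell_k)$ maximal arithmetic progressions with difference $v$. This gives the first identity. Over a progression with $j$ terms, the sum of $F(z+v)-F(z)$ telescopes, and by \eqref{eq:flat} it equals $jLv+o(\ell_k)$. Summing over the progressions gives the second identity.
\end{proof}

For $X\in\cA$, put $K_X(z)=\mu(X+z)-F(z)\in\cB$. By \eqref{eq:near} and the Lipschitz property, these bodies lie in a ball independent of $z$. Their support functions therefore form a relatively compact set, and we can define $\bar h_X=\E_zh_{K_X(z)}\in\cC$.

Let $v\in(X-Y)\cap\Q^d$. For every $z$, the body $X+z$ meets $Y+z+v$, so their images meet. This means that $F(z+v)-F(z)\in K_X(z)-K_Y(z+v)$, and hence
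\[\langle F(z+v)-F(z),u\rangle\leq h_{K_X(z)}(u)+h_{K_Y(z+v)}(-u).\]
Applying $\E_z$ and Claim~\ref{cl:mean}, we get $\langle Lv,u\rangle\leq\bar h_X(u)+\bar h_Y(-u)$. Rational points are dense in $X-Y$, so taking the supremum over $v$ proves \eqref{eq:support}.
\end{proof}

\section{Open Problems}\label{sec:open}

Our proof of Theorem~\ref{thm:general} uses compactness and gives no bound on the size of a graph that separates two classes. How does the smallest such graph grow as $B$ approaches an affine copy of $A$?

The proof of Theorem~\ref{thm:aff} relies on planarity, and we do not know whether the theorem holds in higher dimensions. Theorem~\ref{thm:con} characterizes equality but not inclusion. Some inclusions between bodies of different shapes do occur: in the plane, translates of any body of constant width represent all unit disk graphs. Finally, the question from \cite{AW} about \emph{contact} graphs of congruent copies is not addressed by our methods.

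\end{document}
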